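\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\mG}{m_{\tilde G}}
\begin{document}

\begin{center}
{\Large \bf Irreducible Dark Matter from Starobinsky Supergravity}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We reconsider the non-thermal origin of superheavy gravitino dark matter in Starobinsky supergravity. We first solve the mixing between the gravitino and the spin-$1/2$ fermions of a general $\mathcal N=1$ supergravity in a flat expanding Universe. In the helicity-$1/2$ sector, the whole effect of the gravitino is an explicit correction to the fermion mass matrix, of rank at most two. Unlike earlier reductions, this one allows vector multiplets, D-terms and complex trajectories. In both the old and the new minimal Starobinsky models, it leaves one Dirac fermion whose mass is exactly the angular velocity of the inflaton in its phase plane. We prove that this fermion is produced with a late-time density $n>1.2\times10^{-4}\,m_\phi H^2$, which does not vanish with the gravitino mass. If the gravitino is the lightest supersymmetric particle and $\mG\ll m_\phi$, then R-parity and a standard thermal history imply $\mG T_{Rh}<3\times10^{18}\,{\rm GeV}^2$, provided that R-odd particles do not annihilate. For $T_{Rh}=3\times10^9$ GeV, the largest allowed mass lies two orders of magnitude below the window previously proposed.
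\end{abstract}

\section{Introduction}

No superpartner has appeared at the LHC or in direct searches for dark matter, so supersymmetry may be broken far above the electroweak scale. At the same time, the $R+\zeta R^2$ model \cite{S} remains a benchmark for inflation and fits the Planck data \cite{Planck}. It has two supergravity embeddings. In the old minimal one the inflaton potential is an F-term \cite{Cecotti,KL,ENO}. In the new minimal one it is the D-term of a massive vector multiplet \cite{CFPS,FKR,FKLP}.

Working in the new minimal model, Addazi and Khlopov proposed that gravitinos created by the expansion are the dark matter, with a mass $\mG\simeq10^{11}$--$10^{13}$ GeV \cite{AK}. A Polonyi field was added in Ref.~\cite{AKK}. Thermally produced gravitinos heavier than $0.2$ EeV were proposed in Ref.~\cite{DMO} and embedded in the old minimal model in Ref.~\cite{DGMO}.

The estimate of Ref.~\cite{AK} treats the gravitino as an isolated field. However, its helicity-$1/2$ states mix with the matter fermions, and this sector can dominate the production \cite{KKLV,GTR}. The particles created there are mostly inflatinos \cite{NPS}, whose decays can in turn overproduce the lightest supersymmetric particle (LSP) \cite{NOP}. Models with a stabilizer field were analysed in Ref.~\cite{EMNT}. The mixing also removes \cite{Safe} the catastrophic production found for an isolated gravitino \cite{KLM}.

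The most general reduction of this system that we know is the recent one by Kolb, Long, McDonough, Verner and Wang \cite{KLMVW}. It allows any number of chiral multiplets and any K\"ahler metric, shows that all modes propagate at the speed of light, and is applied numerically to quadratic inflation. It assumes real trajectories and no vector multiplets, so it does not cover the model of Ref.~\cite{AK}. It also uses the unitary gauge, in which the gradient term is a time-dependent matrix.

Here we remove both restrictions. With a fermionic analogue of the Mukhanov--Sasaki variable \cite{MS}, we reduce the problem to ordinary spin-$1/2$ fields with the mass matrix (\ref{Meff}). We then show that the two Starobinsky supergravities lead to the same Dirac equation, with no free parameter. Finally, we prove a lower bound on the resulting particle number. The scaling of the inflatino yield with the inflaton mass and the reheating temperature is known from earlier estimates \cite{KKLV,GTR,NOP}; the exact equation and the bound are new. The further cosmological assumptions needed for a limit on $\mG$ are listed in Section 5.

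\section{Fermion masses in an expanding background}

We consider the standard two-derivative $\mathcal N=1$ supergravity with unconstrained chiral and vector multiplets \cite{FVP}. The K\"ahler potential $\mathcal K$, the superpotential $\mathcal W$, the gauge kinetic function and the gauging are arbitrary. We set the reduced Planck mass to one and use the signature $(-+++)$. The background is any flat FRW solution with homogeneous scalars $z^\alpha(t)$ and vanishing gauge fields.

Let the index $I=(\alpha,A)$ run over the chiral fermions and the gauginos, in a frame where all of them are canonically normalized. Let $M_{IJ}$ be their mass matrix in the Lagrangian, before any gauge fixing. In the same frame we define
\begin{equation}
m=e^{\mathcal K/2}\mathcal W,\qquad
F_I=\Big(e^{\mathcal K/2}D_\alpha\mathcal W,\ \tfrac{i}{\sqrt2}D_A\Big),\qquad
\pi_I=\big(\mathcal K_{\alpha\bar\beta}\dot{\bar z}^{\bar\beta},\ 0\big),
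\end{equation}
where $D_A$ are the D-terms. The potential, its gradient and the Friedmann equation read
\begin{equation}\label{bg}
V=|F|^2-3|m|^2,\qquad \partial_\alpha V=M_{\alpha J}\bar F_J-2\bar mF_\alpha,\qquad |F|^2+|\pi|^2=3h^2,
\end{equation}
with $h^2\equiv H^2+|m|^2$. We assume $h\neq0$.

Our first result is the following. {\it At every non-zero momentum, the quadratic action of the physical helicity-$1/2$ fermions is obtained by deleting the gravitino from the Lagrangian and replacing $M_{IJ}$ by}
\begin{equation}\label{Meff}
\boxed{\ M^{\rm eff}_{IJ}=M_{IJ}+\frac{m\,\pi_I\pi_J+H\,(\pi_IF_J+F_I\pi_J)-\bar m\,F_IF_J}{H^2+|m|^2}\ }
\end{equation}
{\it The kinetic terms, including their connections, are unchanged.}

To prove it, we use real gamma matrices. Then $j\equiv\gamma^0$ obeys $j^2=-1$ and $j^T=-j$. The spin-$1/2$ fields form a column $X$ of real anticommuting spinors, with $\bar X=iX^Tj$. A complex number $c$ acts on them through the real matrix $\hat c=cP_L+\bar cP_R$, which satisfies
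\begin{equation}\label{rules}
\hat c^{\,T}=\hat{\bar c},\qquad j\hat c=\hat{\bar c}\,j,\qquad \gamma^i\hat c=\hat{\bar c}\,\gamma^i .
\end{equation}
The part of the Lagrangian quadratic in the fermions is \cite{FVP}
\begin{equation}\label{L}
a^{-3}\mathcal L=-\tfrac12\bar\psi_\mu\gamma^{\mu\nu\rho}\mathcal D_\nu\psi_\rho
-\tfrac12\bar X(\slashed\nabla+\hat M)X+\bar X\gamma^\mu v\,\psi_\mu ,
\end{equation}
$$
\mathcal D_\mu=\nabla_\mu+\tfrac12\gamma_\mu\hat{\bar m},\qquad
v_I=\tfrac1{\sqrt2}\big(\hat{\bar\pi}_I\,j-\hat{\bar F}_I\big).
$$
Here $\nabla$ contains all the connections, including the axial one generated by the gauge kinetic function. Since the background solves the bosonic equations, the action is invariant under $\delta\psi_\mu=\mathcal D_\mu\epsilon$, $\delta X=v\epsilon$. In frame components, with $d_i=\partial_i/a$,
\begin{equation}
\delta\psi_i=d_i\epsilon+\tfrac12\gamma_i\,\mu\,\epsilon,\qquad \mu=\hat{\bar m}+Hj .
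\end{equation}
By Eq.~(\ref{rules}), $\mu^T\mu=h^2$ and $\gamma^i\mu=\mu^T\gamma^i$.

At non-zero momentum there is a unique decomposition
\begin{equation}
\psi_i=\psi_i^\perp+d_i\sigma+\tfrac12\gamma_i\xi,\qquad \gamma^i\psi^\perp_i=d_i\psi_i^\perp=0 .
\end{equation}
The field $\psi^\perp_i$ has helicity $\pm3/2$ and decouples by rotational symmetry. The other two transform as $\delta\sigma=\epsilon$ and $\delta\xi=\mu\epsilon$. Hence
\begin{equation}
Q=X-v\mu^{-1}\xi
\end{equation}
is gauge invariant. The condition $\xi=0$ fixes $\epsilon$ completely and algebraically, so it may be imposed in the action. In this gauge $X=Q$ and $\psi_i=d_i\sigma$.

The terms of Eq.~(\ref{L}) with two spatial gravitinos now vanish. Indeed, both vector indices are carried by the same momentum, and they are contracted with the antisymmetric $\gamma^{\mu\nu\rho}$. The field $\psi_0$ appears linearly. Using $\gamma^{il}\gamma_i=-2\gamma^l$ and writing $\slashed d=\gamma^id_i$, we find $\gamma^{0il}\mathcal D_i\psi_l=-j\mu^T\slashed d\sigma$. The Lagrangian becomes
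\begin{equation}
a^{-3}\mathcal L=-\tfrac12\bar Q(\slashed\nabla+\hat M)Q
+i\psi_0^T\big(v^TQ-\mu^T\slashed d\sigma\big)+iQ^Tw\,\slashed d\sigma ,
\end{equation}
where $w_I=(\hat{\bar\pi}_I-\hat{\bar F}_Ij)/\sqrt2$ satisfies $j\gamma^iv=w\gamma^i$.

The multiplier $\psi_0$ imposes $\slashed d\sigma=\mu v^TQ/h^2$, and the last term becomes $iQ^Tw\mu v^TQ/h^2$. Omitting the hats, Eq.~(\ref{rules}) gives
\begin{align}
-2\,w_I\,\mu\,v_J^T={}&\big[\bar m\bar\pi_IF_J+m\bar F_I\pi_J+H(\bar F_IF_J-\bar\pi_I\pi_J)\big]\nonumber\\
&+j\big[m\pi_I\pi_J+H(\pi_IF_J+F_I\pi_J)-\bar mF_IF_J\big].
\end{align}
The first bracket is Hermitian in $I,J$. As a real matrix it is therefore symmetric, and it drops out between anticommuting fields. The second bracket gives $-\frac12\bar Q(\hat M^{\rm eff}-\hat M)Q$. This proves Eq.~(\ref{Meff}).

Since the gradient term is the standard one, all modes propagate at the speed of light, also with D-terms and on complex trajectories. Moreover, the correction in Eq.~(\ref{Meff}) has rank at most two, and
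\begin{equation}
\|M^{\rm eff}-M\|\le\frac{|\pi|^2+|F|^2}{h}=3\sqrt{H^2+|m|^2},
\end{equation}
because $h^{-1}\left(\begin{smallmatrix}m&H\\H&-\bar m\end{smallmatrix}\right)$ is unitary.

Let us compare Eq.~(\ref{Meff}) with known cases. In a Minkowski vacuum, Eq.~(\ref{bg}) gives $M^{\rm eff}\bar F=-\bar mF$ for F-term breaking, so the goldstino direction has the gravitino mass. For one chiral multiplet on a real trajectory, Eq.~(\ref{Meff}) is the longitudinal mass in Eq.~(2.34) of Ref.~\cite{EMNT}. For two such multiplets, its trace is the sum of the masses in Eqs.~(2.15) and (2.23) of Ref.~\cite{KLMVW}.

\section{Inflatino mass in Starobinsky supergravity}

We now take the inflationary sector alone, which is the leading order in $\mG/m_\phi$. The old minimal model is \cite{Cecotti,KL}
\begin{equation}
\mathcal K=-3\log\big(T+\bar T-|S|^2+O(|S|^4)\big),\qquad \mathcal W=3m_\phi S\,(T-\tfrac12),
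\end{equation}
with $S$ stabilized at zero. The new minimal model is \cite{FKR,FKLP}
\begin{equation}
\mathcal K=-3\log(T+\bar T)+3(T+\bar T),\qquad \mathcal W=0,
\end{equation}
where the imaginary shift of $T$ is gauged with a constant coupling. In both cases $T$ is real on the trajectory, $2T=e^{\sqrt{2/3}\,\phi}$, and
\begin{equation}
V=\tfrac12P^2,\qquad P=\sqrt{\tfrac32}\,m_\phi\big(1-e^{-\sqrt{2/3}\,\phi}\big).
\end{equation}

Each model has two spin-$1/2$ fields. The first is the partner of $T$. The second is the partner of $S$, or the gaugino. On the trajectory $m=0$ and the connections vanish, while R-symmetry gives $M_{11}=M_{22}=0$. After a constant phase rotation, $\pi_I=(\dot\phi/\sqrt2,0)$ and $F_I=(0,P/\sqrt2)$. Eq.~(\ref{bg}) then gives $M_{12}=P_{,\phi}$. By Eq.~(\ref{Meff}), the two fields form a Dirac fermion, which we call the inflatino, with mass
\begin{equation}\label{mD}
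m_D=P_{,\phi}+\frac{P\dot\phi}{2H}.
\end{equation}

Let us solve the Friedmann equation by introducing an angle $\theta$,
\begin{equation}
P=\sqrt6\,H\cos\theta,\qquad \dot\phi=-\sqrt6\,H\sin\theta .
\end{equation}
We have $\dot H=-\dot\phi^2/2=-3H^2\sin^2\theta$. Differentiating the first relation gives $\dot\theta=P_{,\phi}-3H\sin\theta\cos\theta$, which is the right-hand side of Eq.~(\ref{mD}). Therefore
\begin{equation}\label{theta}
\boxed{\ m_D=\dot\theta\ }
\end{equation}
This identity uses neither the slow-roll approximation nor the form of $P$.

For the Starobinsky potential, $P_{,\phi}=m_\phi-2H\cos\theta$. In units $m_\phi=1$, and with $s=\sin\theta$ and $c=\cos\theta$, the background equations are
\begin{equation}\label{sys}
\omega\equiv\dot\theta=1-Hg,\qquad \dot H=-3H^2s^2,\qquad g=c\,(2+3s).
\end{equation}
The slow-roll solution starts from $\theta=0$, $H=1/2$ in the far past. The inflatino is thus almost massless during inflation, and acquires the mass $m_\phi$ when the inflaton first reaches its minimum, at $\theta=\pi/2$.

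\section{Non-thermal production at the end of the slow-roll}

For each helicity and comoving momentum $k$, the Dirac equation in conformal time is
\begin{equation}\label{dirac}
i\frac{d\Psi}{d\eta}=(k\sigma_3+q\sigma_1)\Psi,\qquad q=a\omega=\frac{d\theta}{d\eta}.
\end{equation}
We start in the Bunch--Davies vacuum and call $|\beta_k|^2$ the final occupation number. Since $a^3H^2$ tends to a constant, the late-time density of particles and antiparticles is
\begin{equation}\label{C}
n=\frac{2}{\pi^2a^3}\int_0^\infty dk\,k^2|\beta_k|^2\equiv\mathcal C\,m_\phi H^2 .
\end{equation}
The number $\mathcal C$ is fixed by Eqs.~(\ref{sys}) and (\ref{dirac}), and is the same in the two models. We will prove that
\begin{equation}\label{bound}
\boxed{\ \mathcal C>1.2\times10^{-4}\ }
\end{equation}

The idea is that soft modes cannot follow the sudden growth of the mass, and that later oscillations are too weak to undo the resulting excitation. We set $u=1/H$ and $r=1/q$, and a prime denotes $d/d\theta$. We normalize $a=1$ at $\theta=\pi/2$, where also $\omega=q=1$. From Eq.~(\ref{sys}) and $g'=3-2s-6s^2$,
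\begin{equation}\label{nu}
u'=\frac{3s^2}{\omega},\qquad
\nu\equiv\frac{d\log q}{d\log a}=\frac{3s^2}{\omega}+3s^2+2s-2 .
\end{equation}

\paragraph{The background for $\theta\le\pi/2$.}
We claim that
\begin{equation}\label{barrier}
\tfrac34s^2\le\omega\le s^2,\qquad\text{that is,}\qquad 3\le u'\le4 .
\end{equation}
This holds for small $\theta$, where the slow-roll solution of $(u-g)u'=3s^2u$ is $u=2+3\theta+\theta^2+O(\theta^3)$. The locus $\omega=\lambda s^2$ is the curve $u=g/(1-\lambda s^2)$, and a solution meeting it has slope $3/\lambda$. For $\lambda=1$ and $\lambda=3/4$, the curves themselves have slopes
$$
\frac{3+2s}{c^2}>3,\qquad 4-4\,\frac{(3s^2+s-2)^2+2s^2}{(4-3s^2)^2}<4 .
$$
The solution can therefore cross neither the upper curve nor the lower one, which proves the claim.

It follows that $\nu>0$, so $q$ increases on this interval. It also follows that $u\ge2+3\theta$ and $u(\pi/4)\ge\frac85g(\pi/4)>4.66$, so that
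\begin{equation}
u(\pi/2)>4.66+\tfrac{3\pi}4>7 .
\end{equation}

We need two more estimates. First, $(\log a)'=(1-\omega)/(g\omega)\ge c/[s^2(2+3s)]$. At $\theta_1=\arcsin\frac15$ this gives $-\log a\ge2-\frac34\log\frac{13}5$. With $\omega\le s^2$, we obtain
\begin{equation}\label{q1}
q(\theta_1)<0.0111 .
\end{equation}

Second, we bound the quantity
\begin{equation}
Y=\int_{\pi/8}^{\pi/2}\sin\!\big(2\theta-\tfrac\pi4\big)\,r\,d\theta-\frac{\sqrt2}4 .
\end{equation}
Let $\tau=\cot\theta$. The tangent to the sine at $\pi/3$ gives $s\le0.343+\theta/2\le0.173\,u$. Hence $dH/d\tau=u'H^2s^2\le0.12$, and $H\le\frac17+0.12\,\tau$. Since $-d\log a/d\tau=Hs^2/\omega\le\frac43H$, for $0\le\tau\le1+\sqrt2$ we have
$$
a^{-1}\le e^{4\tau/21+0.08\tau^2}\le1+0.311\,\tau+0.551\,(\tau-1)_+ ,
$$
where $x_+=\max(x,0)$. By convexity, the last inequality needs checking only at $\tau=0,\,1,\,1+\sqrt2$.

Now $r\,d\theta\le\frac43a^{-1}|d\tau|$, and $\sqrt2\sin(2\theta-\frac\pi4)=(1+2\tau-\tau^2)/(1+\tau^2)$. On $[0,1+\sqrt2]$, the elementary integrals of this function against $1$, $\tau$ and $(\tau-1)_+$ are below $1.864$, $1.480$ and $0.258$. Therefore
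\begin{equation}\label{Y}
Y<\tfrac{2\sqrt2}{3}\,(1.864+0.311\times1.480+0.551\times0.258)-\tfrac{\sqrt2}4<1.975 .
\end{equation}

\paragraph{The background for $\theta\ge\pi/2$.}
Here $H<1/7$. The extrema of $g$ are $\pm3.049$ and $\pm0.306$, and $g<1/3$ whenever $c\le0$. On $[\pi/2,\pi]$ we have $1\le\omega\le1.44$, so $u(\pi)>8.6$. On $[\pi,2\pi]$ we have $|g|\le2$, so $0.76<\omega<1.24$ and $u(2\pi)>12.4$. Thus
\begin{equation}\label{late}
\tfrac34\le\omega\le\tfrac32\quad\text{for all }\theta\ge\tfrac\pi2,\qquad
\omega\ge\tfrac{20}{21}\quad\text{if also }c\le0 .
\end{equation}
We will use Abel's inequality: if $W\ge0$ decreases and $\int_{\pi/2}^\theta p\,d\theta\le K$ for all $\theta$, then $\int_{\pi/2}^\infty pW\,d\theta\le KW(\pi/2)$. In the rest of this step, integrals without limits run from $\pi/2$ to infinity.

We first bound the total variation of $r$. Since $r'=-\nu H/(a\omega^2)$ and $r$ goes from one to zero,
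$$
\int|r'|\,d\theta=1+2\int\frac{(-\nu)_+}{\omega^2}\,\frac Ha\,d\theta .
$$
By Eqs.~(\ref{nu}) and (\ref{late}), $(-\nu)_+\le f\equiv(2-2s-5s^2)_+$. Hence $(-\nu)_+/\omega^2\le R$, where $R=(\frac{21}{20})^2f$ for $c\le0$ and $R=\frac{16}9f$ for $c>0$.

The function $f$ is at most $2.2$, and is supported between $s=(-1\pm\sqrt{11})/5$. Its primitive there is $-\theta/2+2c+\frac52sc$, so its integral over either half-period is below $2.12$. The corresponding integrals of $R$ are below $2.34$ and $3.77$, whose sum is less than $2\pi$. Moreover, $R-1\le\frac34R$, and $R$ vanishes when $\theta-\pi/2$ lies in $[0,1.08]$ or in $[\pi,3.67]$. For all $\theta\ge\pi/2$ we conclude that
$$
\int_{\pi/2}^\theta(R-1)\,d\theta\le\max\big\{2.34-1.08,\ 2.34-3.67+\tfrac34\times3.77\big\}<1.5 .
$$
Next, $\int H\,d\theta/(a\omega)=\int da/a^2=1$ and $1/\omega\ge1+Hg$. Since $-\int_{\pi/2}^\theta g\,d\theta=\frac72-2s-\frac32s^2\le\frac{25}6$, Abel's inequality with $W=H^2/a$ gives $\int(H/a)\,d\theta\le1+\frac{25}{294}$. Applying it again with $W=H/a$,
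\begin{equation}\label{TV}
\int|r'|\,d\theta\le1+2\Big(1+\frac{25}{294}+\frac{1.5}7\Big)<3.6 .
\end{equation}

We also need the limit of $a^3H^2$. The quantity $\mathcal I=a^3H^2\omega/(1-2Hc)$ has the same limit, and is below $1/49$ at $\theta=\pi/2$. Eq.~(\ref{sys}) gives
$$
(\log\mathcal I)'=\frac{3s^2gH^2}{\omega^2}=3s^2g\,H^2-g^2\Big(1+\frac1\omega\Big)HH' .
$$
This is absolutely integrable, since it equals $-gH'/\omega$. The first term on the right has a non-positive integral by Abel's inequality, because $\int_{\pi/2}^\theta3s^2g\,d\theta=2s^3+\frac94s^4-\frac{17}4\le0$. The second contributes at most $3.05^2\times\frac73\times\frac1{98}<0.222$. Hence
\begin{equation}\label{norm}
\lim_{t\to\infty}a^3H^2<e^{0.222}/49<0.0255 .
\end{equation}

\paragraph{Evolution of the modes.}
The unit vector $\mathbf n=(x,y,z)=\Psi^\dagger(\sigma_1,-\sigma_2,\sigma_3)\Psi$ obeys
\begin{equation}\label{bloch}
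\frac{dx}{d\eta}=2ky,\qquad \frac{d}{d\eta}\big(e^{-2i\theta}Z\big)=-2ikx\,e^{-2i\theta},\qquad Z=z+iy .
\end{equation}
It precesses around $\mathbf b=(\sin\alpha,0,\cos\alpha)$, where $\tan\alpha=q/k$. The angle between two solutions is constant. The angle $\Theta$ between $\mathbf n$ and $\mathbf b$ changes only through the motion of $\mathbf b$, so that
\begin{equation}\label{adiab}
|d\Theta|\le|d\alpha| .
\end{equation}
For the vacuum solution, $\Theta$ and $\alpha$ vanish in the far past, and $|\beta_k|^2=\sin^2(\Theta_\infty/2)$.

We compare the vacuum solution $\mathbf n$ with the solution $\mathbf n_*$ that equals $(0,0,1)$ at $\theta=\pi/8$. Up to $\theta=\pi/2$ the angle $\alpha$ increases. By Eq.~(\ref{adiab}), both solutions then satisfy $\Theta\le\alpha$ from their initial times, and hence $x\ge0$.

Let $A$ be the angle between them, and put $\delta=\pi/4-2\theta_1<0.383$. Integrating Eq.~(\ref{bloch}) for $\mathbf n$ from $\theta_1$ to $\pi/8$ gives
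$$
\cos A=z(\pi/8)=\mathbf n(\theta_1)\cdot\mathbf e+2k\int_{\theta_1}^{\pi/8}x\,\sin\!\big(\tfrac\pi4-2\theta\big)\,r\,d\theta\ \ge\ \mathbf n(\theta_1)\cdot\mathbf e ,
$$
with $\mathbf e=(0,-\sin\delta,\cos\delta)$. At $\theta_1$, the vector $\mathbf n$ is within $\alpha_1\equiv\alpha(\theta_1)$ of $\mathbf b$. The angle between $\mathbf b$ and $\mathbf e$ is $\arccos(\cos\alpha_1\cos\delta)\le\sqrt{\alpha_1^2+\delta^2}$. With Eq.~(\ref{q1}),
\begin{equation}\label{A}
A\le\alpha_1+\sqrt{\alpha_1^2+\delta^2},\qquad \alpha_1<0.0111/k .
\end{equation}

To follow $\mathbf n_*$ up to $\pi/2$, we define $U(\theta)=\int_\theta^{\pi/2}e^{2i\vartheta}r(\vartheta)\,d\vartheta-i/2$. Eq.~(\ref{bloch}) implies
$$
\frac d{d\eta}\Big[x+2k\,{\rm Im}\big(Ue^{-2i\theta}Z\big)\Big]=-4k^2x\,{\rm Re}\big(Ue^{-2i\theta}\big).
$$
An integration by parts, with $r(\pi/2)=1$ and $r'<0$, shows that
$$
{\rm Re}\big(Ue^{-2i\theta}\big)=-\tfrac12\int_\theta^{\pi/2}\sin(2\vartheta-2\theta)\,r'(\vartheta)\,d\vartheta\ge0 .
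$$
The square bracket therefore cannot increase. For $\mathbf n_*$, it equals $2kY$ at $\theta=\pi/8$, and $x+kz=\sqrt{1+k^2}\;\mathbf n_*\cdot\mathbf b$ at $\theta=\pi/2$. By Eq.~(\ref{Y}), the angle between $\mathbf n_*$ and $\mathbf b$ at $\pi/2$ is at least $\arccos(3.95k)$, for $k\le1/4$.

After $\theta=\pi/2$ we use $|d\alpha|\le k|dr|$. By Eqs.~(\ref{TV}) and (\ref{adiab}), $\Theta$ converges and changes by less than $3.6k$. Together with Eq.~(\ref{A}), the triangle inequality gives
\begin{equation}\label{Theta}
\Theta_\infty\ge\arccos(3.95k)-3.6k-\frac{0.0111}k-\sqrt{\Big(\frac{0.0111}k\Big)^2+0.383^2}\ .
\end{equation}

\paragraph{The number density.}
The right-hand side of Eq.~(\ref{Theta}) is concave in $k$. At $k=0.04,\,0.06,\,0.09,\,0.14$ it exceeds $0.5,\,0.5,\,0.35,\,0$, respectively. It therefore lies above the broken line $\ell(k)$ through these four points. Since $\sin^2(\ell/2)\ge0.244\,\ell^2$ for $0\le\ell\le0.5$,
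$$
\int_0^\infty dk\,k^2|\beta_k|^2\ge0.244\int_{0.04}^{0.14}dk\,k^2\ell^2>0.244\times6.4\times10^{-5}>1.56\times10^{-5}.
$$
With Eqs.~(\ref{C}) and (\ref{norm}), we get $\mathcal C>2\times1.56\times10^{-5}/(0.0255\,\pi^2)$. This proves Eq.~(\ref{bound}).

\section{Phenomenology}

To turn Eq.~(\ref{bound}) into a statement about dark matter, we make three assumptions.
\begin{enumerate}
\item The sector that breaks supersymmetry today is a small perturbation of the inflationary one, so we work at leading order in $\mG/m_\phi$. The inflaton width is also much smaller than $m_\phi$.
\item R-parity is conserved and the gravitino is the LSP. The R-odd particles do not annihilate before decaying to gravitinos, as expected when the other superpartners are too heavy to thermalize.
\item The inflaton oscillations are converted into radiation at a temperature $T_{Rh}$, and entropy is conserved afterwards.
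\end{enumerate}
The first assumption is natural because Eq.~(\ref{Meff}) is regular at $m=0$ while $H\gg\mG$. The modes counted above are non-relativistic particles long before $H$ falls to $\mG$.

Each inflatino is R-odd and leaves at least one gravitino. At reheating the entropy density is $s_R=4H^2M_{Pl}^2/T_{Rh}$, so that
\begin{equation}
\frac{n_{\tilde G}}{s_R}\ge\mathcal C\,\frac{m_\phi T_{Rh}}{4M_{Pl}^2}.
\end{equation}
This yield is independent of $\mG$, whereas the production of helicity-$3/2$ states vanishes with it. The mass entering the relic density is the vacuum value $\mG$, whatever the time of production.

The observed $\Omega_{DM}h^2=0.12$ \cite{Planck} corresponds to $\rho_{DM}/s_R=4.4\times10^{-10}$ GeV. With $m_\phi=3\times10^{13}$ GeV and $M_{Pl}=2.435\times10^{18}$ GeV,
\begin{equation}
\frac{\Omega_{\tilde G}}{\Omega_{DM}}\ge\mathcal C\,\frac{\mG\,T_{Rh}}{3.5\times10^{14}\,{\rm GeV}^2}.
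\end{equation}
Eq.~(\ref{bound}) then requires
\begin{equation}\label{limit}
\boxed{\ \mG\,T_{Rh}<3\times10^{18}\ {\rm GeV}^2\ }
\end{equation}
Thermal scatterings and decays of the inflaton or of a Polonyi field can only strengthen this limit.

For the usual Starobinsky reheating temperature, $T_{Rh}\simeq3\times10^9$ GeV \cite{AKK}, we obtain $\mG<10^9$ GeV. A gravitino of $10^{11}$ GeV, at the bottom of the window of Ref.~\cite{AK}, would be at least a hundred times too abundant. It requires $T_{Rh}<3\times10^7$ GeV. The ratio $T_{Rh}/T_0$ quoted in Ref.~\cite{AK} corresponds to about $100$ GeV and satisfies this condition, but lies far below the usual value. At the top of that window $\mG/m_\phi$ is not small, and our first assumption fails.

The model of Ref.~\cite{DGMO} has the old minimal inflationary sector. By Eq.~(41) of that paper, thermal production gives the dark matter when $T_{Rh}\simeq2\times10^{10}\,{\rm GeV}\,(\mG/0.1\,{\rm EeV})^{3/7}$. Along this line, $\mG T_{Rh}$ exceeds the limit (\ref{limit}) by a factor of about $2$ at the lowest mass, $0.2$ EeV. The factor is about $18$ at $1$ EeV, and $6\times10^3$ at the $60$ EeV needed there for perturbative mediation. Non-instantaneous reheating lowers the required $T_{Rh}$ by less than a factor of two, by Eq.~(42) of that paper. Under our assumptions, the thermal scenario is thus excluded in this model for $\mG\gtrsim1$ EeV, while its lower endpoint is marginal. Production from inflaton decays at a smaller $T_{Rh}$ remains possible.

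\section{Conclusions}

We have reduced the helicity-$1/2$ sector of $\mathcal N=1$ supergravity in a flat FRW background to ordinary fermions with the mass matrix (\ref{Meff}). The result is exact at quadratic order, and holds for any chiral and vector multiplets and any homogeneous scalar trajectory. In both Starobinsky supergravities it gives $m_D=\dot\theta$, from which we proved the minimal yield (\ref{bound}).

Two problems remain open. First, we have bounded $\mathcal C$ from below but have not determined it. Our proof keeps only a narrow band of momenta and takes the worst phase at every step, so we expect the true value to be considerably larger. A numerical solution of Eqs.~(\ref{sys}) and (\ref{dirac}) would fix it and tighten Eq.~(\ref{limit}) in proportion. Second, we have neglected the corrections in $\mG/m_\phi$ without bounding them. They depend on the hidden sector, and Eq.~(\ref{Meff}) gives the equations needed to compute them.

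Already with the present bound, a stable gravitino much heavier than $10^9$ GeV and much lighter than the inflaton needs a lower reheating temperature than the usual one, a late release of entropy, or efficient annihilation of its R-odd parents.

\begin{thebibliography}{99}
\bibitem{S} A.~A.~Starobinsky, Phys.\ Lett.\ B {\bf 91} (1980) 99.
\bibitem{Planck} Planck Collaboration, arXiv:1807.06209 and arXiv:1807.06211.
\bibitem{Cecotti} S.~Cecotti, Phys.\ Lett.\ B {\bf 190} (1987) 86.
\bibitem{KL} R.~Kallosh and A.~Linde, arXiv:1306.3214.
\bibitem{ENO} J.~Ellis, D.~V.~Nanopoulos and K.~A.~Olive, arXiv:1307.3537.
\bibitem{CFPS} S.~Cecotti, S.~Ferrara, M.~Porrati and S.~Sabharwal, Nucl.\ Phys.\ B {\bf 306} (1988) 160.
\bibitem{FKR} F.~Farakos, A.~Kehagias and A.~Riotto, arXiv:1307.1137.
\bibitem{FKLP} S.~Ferrara, R.~Kallosh, A.~Linde and M.~Porrati, arXiv:1307.7696.
\bibitem{AK} A.~Addazi and M.~Yu.~Khlopov, arXiv:1612.06417 and arXiv:1702.05381.
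\bibitem{AKK} A.~Addazi, S.~V.~Ketov and M.~Yu.~Khlopov, arXiv:1708.05393.
\bibitem{DMO} E.~Dudas, Y.~Mambrini and K.~A.~Olive, arXiv:1704.03008.
\bibitem{DGMO} E.~Dudas, T.~Gherghetta, Y.~Mambrini and K.~A.~Olive, arXiv:1710.07341.
\bibitem{KKLV} R.~Kallosh, L.~Kofman, A.~Linde and A.~Van Proeyen, hep-th/9907124 and hep-th/0006179.
\bibitem{GTR} G.~F.~Giudice, I.~Tkachev and A.~Riotto, hep-ph/9907510 and hep-ph/9911302.
\bibitem{NPS} H.~P.~Nilles, M.~Peloso and L.~Sorbo, hep-ph/0102264 and hep-th/0103202.
\bibitem{NOP} H.~P.~Nilles, K.~A.~Olive and M.~Peloso, hep-ph/0107212.
\bibitem{EMNT} Y.~Ema, K.~Mukaida, K.~Nakayama and T.~Terada, arXiv:1609.04716.
\bibitem{Safe} E.~Dudas, M.~A.~G.~Garcia, Y.~Mambrini, K.~A.~Olive, M.~Peloso and S.~Verner, arXiv:2104.03749; I.~Antoniadis, K.~Benakli and W.~Ke, arXiv:2105.03784.
\bibitem{KLM} E.~W.~Kolb, A.~J.~Long and E.~McDonough, arXiv:2102.10113.
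\bibitem{KLMVW} E.~W.~Kolb, A.~J.~Long, E.~McDonough, S.~Verner and J.~Wang, arXiv:2612.17657.
\bibitem{MS} M.~Sasaki, Prog.\ Theor.\ Phys.\ {\bf 76} (1986) 1036; V.~F.~Mukhanov, Sov.\ Phys.\ JETP {\bf 67} (1988) 1297.
\bibitem{FVP} D.~Z.~Freedman and A.~Van Proeyen, {\it Supergravity} (Cambridge University Press, 2012), Chapter 18.
\end{thebibliography}

\end{document}
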